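# STRAIGHT COMBS AND SMOOTH HEDGEHOGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We construct a hedgehog, common to a Cantor family of commuting maps, which contains the Cartesian product of a Cantor set and an interval. One of the rotation numbers can be prescribed in a dense $G_\delta$ set. For every non-Brjuno rotation number we construct a hedgehog which consists entirely of smooth arcs and contains a bi-Hölder smooth comb. The two results cannot be merged: for a dense set of non-Brjuno rotation numbers, no hedgehog contains a comb of straight segments.*

## 1. Introduction.

Let $f(z)=e^{2\pi i\alpha}z+O(z^2)$ be a holomorphic germ with irrational rotation number $\alpha$. It is *linearisable* if it is holomorphically conjugate near $0$ to the rotation $R_\alpha(z)=e^{2\pi i\alpha}z$. Let $p_n/q_n$ be the convergents of $\alpha$. By the theorems of Brjuno [5] and Yoccoz [17], non-linearisable germs with rotation number $\alpha$ exist exactly when $\sum q_n^{-1}\log q_{n+1}=\infty$. Such numbers are called *non-Brjuno*. Invariant sets survive the loss of linearisability:

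**Theorem (Pérez-Marco [13]).** *Suppose that $f$ and $f^{-1}$ are univalent near the closure of a Jordan domain $\Omega\ni0$. Then $\overline\Omega$ contains a full continuum $K$ which contains $0$, meets $\partial\Omega$ and satisfies $f(K)=K$.*

In this article a *hedgehog* is such a set $K$ for a non-linearisable $f$. Pérez-Marco showed that hedgehogs have empty interior (see [14]). Conversely, if $K$ has empty interior then $f$ is non-linearisable, since otherwise $K$ would meet, and hence contain, every small invariant curve.

A *comb* is a homeomorphic image of the product of a Cantor set and an interval. Following a suggestion of Pérez-Marco, Biswas [2] constructed a Cantor family of commuting maps whose common hedgehog contains a comb with $C^\infty$ teeth. The parametrisation of his comb is Hölder of every exponent less than $1$ and has a Lipschitz inverse. The rotation numbers are extremely Liouville numbers produced by the construction. He later obtained hedgehogs of dimension one [3] and of positive area [4].

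For quadratic polynomials with non-Brjuno rotation number of high type, Cheraghi [8] proved that the post-critical set is a Cantor bouquet. Lim [11] has announced the removal of the high type condition. These last results are topological, and we know of no earlier theorem giving the smoothness of all the arcs of a hedgehog.

We ask how regular a comb can be, how much of a hedgehog can be smooth, and which rotation numbers are allowed.

**Main Theorem.**

**(A)** *There is a dense $G_\delta$ set $\mathcal G\subset\mathbf R-\mathbf Q$ with the following property. For each $\alpha\in\mathcal G$ there are a Cantor set $\Lambda\ni\alpha$ and commuting maps $f_t(z)=e^{2\pi it}z+O(z^2)$, $t\in\Lambda$, univalent on a common neighbourhood of $\overline{\mathbf D}$. For irrational $t$ they are non-linearisable and have a common hedgehog $K\subset\overline{\mathbf D}$, which contains a straight comb*
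$$\{x+iy:\ x\in\mathcal C,\ a\le y\le b\},\qquad \mathcal C\subset\mathbf R\text{ a Cantor set},\quad a<b.$$

**(B)** *For every non-Brjuno $\alpha$ there is a non-linearisable $f(z)=e^{2\pi i\alpha}z+O(z^2)$, univalent near $\overline{\mathbf D}$, with a hedgehog $K\subset\overline{\mathbf D}$ such that:*

*(a) $K$ is a union of arcs starting at $0$ and otherwise pairwise disjoint, each of which is a $C^\infty$ curve away from its two endpoints;*

*(b) there are a Cantor set $\mathcal C\subset\mathbf R$ and an embedding $\Psi:\mathcal C\times[1,2]\to K$ which is $C^\infty$ in the second variable, is Hölder of every exponent less than $1$, and has a Lipschitz inverse.*

**(C)** *There is a dense set of non-Brjuno numbers $\alpha$ such that, in any hedgehog of any germ $f$ with rotation number $\alpha$, every straight segment lies on a line through $0$ whose reflection conjugates $f$ to $f^{-1}$. There are only finitely many such lines, so no comb of straight segments occurs.*

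Part (A) replaces the Hölder parametrisation of [2] by an isometry. Part (B) obtains the regularity of [2] on the largest possible set of rotation numbers, and extends smoothness from one comb to the whole hedgehog. The natural common strengthening would be a straight comb for every non-Brjuno number. Part (C) shows that this is false.

We describe the constructions in section 2 and prove the theorem in section 3.

## 2. The constructions.

### 2.1 General idea of the constructions.

For (A) the hedgehog is a decreasing intersection of linearisation domains. This is the scheme of Pérez-Marco [12], in the form based on Runge's theorem that is due to Chéritat [9] and used in [4]. The difficulty is that the images of prescribed segments must never cross. We overcome it by threading a thin domain through the segments one after another. They then occupy different levels of the linearising coordinate, and no rotation can make two of them meet.

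For (B) we use Yoccoz's inverse renormalisation [17], with estimates on the derivatives of the changes of coordinates. We insert non-linearity only at selected levels. The logarithmic model for these levels goes back to Yoccoz, and a close relative underlies the toy model in [8].

### 2.2 Formation of the straight comb.

Say that a real function *separates* a finite family of disjoint smooth compact arcs if it is injective on their union and its derivative along the arcs never vanishes. This property is stable under $C^1$-small perturbations of the function.

**Lemma 2.2.1.** *Let $\gamma$ be a smooth embedded compact arc starting at $0$, and $J$ a compact subarc containing neither endpoint. For small $r$, the Green function with pole $0$ of the $r$-neighbourhood $V_r$ of $\gamma$ has negative derivative along $J$.*

**Proof:** For small $r$, $V_r$ is a Jordan domain. Suppose the assertion fails at points $z_k\in J$, with $r_k\to0$. Apply the similarity of ratio $1/r_k$ sending $z_k$ to $0$ and the tangent direction to $1$. The rescaled domains converge in the Carathéodory sense to the strip $|\mathrm{Im}\,z|<1$. So their Riemann maps $u_k$ onto $\mathbf D$, normalised by $u_k(0)=0$ and $u_k'(0)>0$, converge to $\tanh(\pi z/4)$.

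Consider the cross-cuts normal to $\gamma$ at distances between $M$ and $2M$ before the origin. By the length–area inequality, one of them has an image of length $O(M^{-1/2})$. If $M$ is large and then $k$ is large, this image lies close to $-1$, because the image of its midpoint does. It separates $0$ from the image $p$ of the pole, so $\mathrm{Re}\,p<0$. The gradient at $0$ of the Green function of $\mathbf D$ with pole $p$ is a positive multiple of $p$. This is a contradiction. $\diamondsuit$

**Lemma 2.2.2.** *Let $Q\ge1$, and let $\gamma_1,\dots,\gamma_l\subset\mathbf D-\{0\}$ be smooth compact arcs such that the $lQ$ arcs $R_{k/Q}\gamma_i$ are pairwise disjoint. Then there are a Jordan domain $\Omega\Subset\mathbf D$, containing $0$ and the $\gamma_i$, with $\overline\Omega$ of arbitrarily small area, and an entire function $\psi$ such that:*

- *$\psi(0)=0$, $\psi'$ has no zero, and $\psi$ commutes with $R_{1/Q}$;*
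- *$\psi$ maps $\overline\Omega$ homeomorphically onto $\overline{\mathbf D}$;*
- *$|\psi|$ separates the $\gamma_i$.*

**Proof:** The map $z^Q$ sends the $\gamma_i$ to disjoint embedded arcs. Include these in the interior of a smooth embedded arc $\gamma\subset\mathbf D$ starting at $0$. Let $\Omega_0=\{z:z^Q\in V_r\}$, with $r$ small. Its Riemann map $\psi_0$ onto $\mathbf D$, fixing $0$, commutes with $R_{1/Q}$. By Lemma 2.2.1, $|\psi_0|$ separates the $\gamma_i$.

By Runge's theorem and averaging, $\log\psi_0'$ is a locally uniform limit of $R_{1/Q}$-invariant polynomials $P$. Fix $s<1$ with $|\psi_0|<s$ on the arcs. For a good enough approximation, $\psi(z)=s^{-1}\int_0^ze^{P}$ has the required properties, on a domain $\Omega$ close to $\{|\psi_0|<s\}$. $\diamondsuit$

Put $S_x=x+i[\frac14,\frac12]$. At stage $n$ we shall have the following data.

1. An entire function $\phi_n$ without critical points, with $\phi_n(0)=0$, mapping the closure of a Jordan domain $\Delta_n\ni0$ homeomorphically onto $\overline{\mathbf D}$.
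2. A finite set $\mathcal C_n$ such that the segments $S_x$, $x\in\mathcal C_n$, lie in $\Delta_n$ and are separated by $|\phi_n|$.
3. A finite set $\Lambda_n\subset\mathbf Q$ with a marked element $r_n$, such that for $t\in\pm\Lambda_n$ the germ $f_{n,t}=\phi_n^{-1}R_t\phi_n$ extends holomorphically to a neighbourhood of $\overline{\mathbf D}_4=\{|z|\le4\}$.

We start with $\phi_0=\mathrm{id}$, $\Delta_0=\mathbf D$, $\mathcal C_0=\{0\}$ and $\Lambda_0=\{r_0\}$, for any rational $r_0$.

Given stage $n$, let $Q$ be a common denominator of $\Lambda_n$. By condition 2 the arcs $R_{k/Q}\phi_n(S_x)$, $x\in\mathcal C_n$, are pairwise disjoint. By compactness and the injectivity of $\phi_n$ on $\Delta_n$, this remains true for
$$\mathcal C_{n+1}=\mathcal C_n\cup(\mathcal C_n+d_n)$$
if $d_n>0$ is small. We also require $d_n<d_{n-1}/3$. Apply Lemma 2.2.2 to the arcs $\phi_n(S_x)$, $x\in\mathcal C_{n+1}$, and set
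$$\phi_{n+1}=\psi\circ\phi_n,\qquad \Delta_{n+1}=\Delta_n\cap\phi_n^{-1}(\Omega).$$
We choose $\Omega$ so that $\overline\Delta_{n+1}$ has area less than $2^{-n}$.

Since $\psi$ commutes with $R_{1/Q}$, we have $f_{n+1,t}=f_{n,t}$ for $t\in\pm\Lambda_n$. Moreover $f_{n+1,t+s}$ is $f_{n,t}$ followed by the time $s$ map of the entire vector field $2\pi i\phi_{n+1}/\phi_{n+1}'$. So there is $\eta_n>0$ such that, for $t\in\pm\Lambda_n$ and $|s|<\eta_n$, this map is holomorphic near $\overline{\mathbf D}_4$ and
$$|f_{n+1,t+s}-f_{n,t}|\le2^{-n-5}\quad\text{on }\overline{\mathbf D}_4.\tag{1}$$
We take $\eta_n\le|r_n-r_{n-1}|/3$. Call a rational $r_{n+1}$ *admissible* if $0<|r_{n+1}-r_n|<\eta_n$. Any admissible choice completes stage $n+1$, with
$$\Lambda_{n+1}=\Lambda_n\cup(\Lambda_n+r_{n+1}-r_n).$$

We fix the auxiliary choices once and for all for each finite admissible sequence $\mathbf r=(r_0,\dots,r_n)$, and write $I(\mathbf r)=(r_n-\eta_n,r_n+\eta_n)$.

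### 2.3 One step of inverse renormalisation.

Write $w=x+iy$. The letters $c,C$ denote positive absolute constants unless stated otherwise. Let $\mathcal S(A)$ be the set of holomorphic maps $G(w)=w+A+\varphi(w)$ on the upper half-plane $\mathbf H$, where $\varphi$ is $1$-periodic, $|\varphi|\le1$ and $\varphi(i\infty)=0$. By the Schwarz lemma, $|\varphi(w)|\le e^{-2\pi y}$.

**Lemma 2.3.1.** *There is an absolute constant $B_0\geq1$ with the following property. For $A>2$ and $G\in\mathcal S(A)$ there are a holomorphic map $L$ on $\{|x|<11A,\ y>B_0\}$, and holomorphic maps $\tilde F_\pm$ on $\{\mathrm{dist}(w,A\mathbf Z)>B_0\}$ commuting with translation by $A$, such that:*

*(i) $L\circ G=L+A$ and $L(w\pm1)=\tilde F_\pm(L(w))$, where defined;*

*(ii) $|L(w)-w|\le\frac1{100}$ and $|L'(w)-1|\le\min\left(\frac1{100},\,Ce^{-y/A}/y\right)$;*

*(iii) $|\tilde F_\pm(w)-w\mp1|$ is at most $\frac1{10}$ and tends to $0$ as $y\to+\infty$.*

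**Proof:** Fix a large constant $t$. Let $\lambda$ be a smooth function rising from $0$ to $1$ on $[-\frac32,-\frac12]$, and $\kappa$ one rising from $0$ to $1$ on $[t,t+1]$. On the strip $\Sigma=\{-\frac12<x<A+\frac12\}$ put
$$M(w)=w+\lambda(x-A)\kappa(y)\varphi(w-A).$$
This map is $C^1$-close to the identity. For $|x|<\frac12$ we have $M(w)=w$, while $M(w+A)$ equals $G(w)$ if $y>t+1$ and equals $w+A$ if $y<t$.

Near the sides of $\Sigma$, the Beltrami coefficient of $M$ vanishes outside the unit square centred at $A+i(t+\frac12)$. Cutting it off in this square, we obtain a smooth coefficient $\mu$ on $\mathbf C/A\mathbf Z$. It is supported in $P=[A-\frac32,A]\times[t,\infty)$ and satisfies $|\mu|+|\nabla\mu|\le Ce^{-2\pi y}$. On $\Sigma$ it agrees with the coefficient of $M$ outside this square and its translate by $-A$.

Let $\mathcal Pg=\frac1\pi k*g$ be the Cauchy transform of the cylinder, with kernel
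$$k(w)=\frac\pi A\Big(\cot\frac{\pi w}A+i\Big).$$
We have $|k(w)|\le C+1/\mathrm{dist}(w,A\mathbf Z)$, and $|k(w)|\le e^{-\pi y/A}/y$ for $y>0$. For $g$ supported in $P$, put
$$\|g\|=\sup_we^{2\pi\,\mathrm{Im}\,w}\|g\|_{C^{1/2}(D(w,1))}.$$
The Schauder estimate gives $\|\mathcal Pg\|_{C^{3/2}}\le Ce^{-2\pi t}\|g\|$, uniformly in $A$. So for large $t$ a Neumann series solves $g=\mu(1+\partial\mathcal Pg)$, with $\|g\|\le C$. Then $N=\mathrm{id}+\mathcal Pg$ has Beltrami coefficient $\mu$, commutes with translation by $A$, and is $O(e^{-2\pi t})$-close to the identity in the $C^1$ norm. Splitting the integral at height $y/2$ gives
$$|N(w)-w|\le Ce^{-\pi y/(2A)}\qquad(y\ge2).$$

The map $L=N\circ M^{-1}$ is injective, and holomorphic away from the two squares. Near the imaginary axis it satisfies $L\circ G=L+A$ above the squares, and $L(w+A)=L(w)+A$ below them. The first relation extends $L$ to $\{|x|<12A,\ y>t+3\}$. There $|L(w)-w|$ is bounded both by $Ce^{-2\pi t}$ and by $Ce^{-\pi y/(2A)}$. Take $B_0=2t$. Cauchy's estimate on discs of radius $\frac14\min(y,A)$ gives (ii).

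Finally, away from a disc about $it$, the map $L$ identifies $\mathbf C/A\mathbf Z$ with the strip glued by $G$ above and by $w\mapsto w+A$ below. The translations $w\mapsto w\pm1$ commute with both gluing maps. They therefore induce holomorphic maps $\tilde F_\pm$ outside the disc $|w|\le B_0$ of the cylinder. Properties (i) and (iii) follow from the construction and the bounds on $L-\mathrm{id}$. $\diamondsuit$

Put $B=200B_0$. We use two model maps on $\mathbf H$, the second only when $A\ge2B$:
$$\text{flat: }\ m(v)=\frac{v-iB}A,\qquad\quad\text{folded: }\ m(v)=\frac vA+\frac i{2\pi}\log\big(1-e^{2\pi iv/A}\big)+\frac i{2\pi}\log\frac AB.$$
In the folded case, writing $u=e^{-2\pi iv/A}$, we have
$$e^{-2\pi im(v)}=\frac AB(u-1),\qquad m'(v)=\frac1{A(1-1/u)}.\tag2$$
In both cases $m(v+A)=m(v)+1$, the point $m(iy)$ is purely imaginary, and $0\le\mathrm{Im}\,m(iB)<1$. For $v=x+iy$ with $y\geq B$,
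$$|\mathrm{Re}\,m(v)-x/A|\le\tfrac14,\qquad \mathrm{Im}\,m(v)\ge\mathrm{Im}\,m(iy),\tag3$$
$$\mathrm{Re}\,m'>0,\qquad\frac1{2A}\le|m'|\le\frac1A+\frac1{2\pi y}\le0.51,\qquad|(1/m')'|\le2\pi.\tag4$$
Hence $\chi=m\circ L$ is univalent on $W=\{|x|<10A,\ y>2B\}$, and multiplies distances by at most $\frac23$.

**Lemma 2.3.2.** *There are $F_\pm\in\mathcal S(\pm1/A)$ such that $\chi\circ G=\chi+1$ and $\chi(w\pm1)=F_\pm(\chi(w))$, where defined.*

**Proof:** In the flat case take $F_\pm=m\tilde F_\pm m^{-1}$.

In the folded case put $\epsilon=B/A\le\frac12$. The region $|u-1|>\epsilon$ avoids the image of the disc $|v|\le B_0$. On this region $\tilde F_\pm$ takes the form $u\mapsto u\,b_\pm(u)$, with $|b_\pm-1|\le8/A$. In particular $b_\pm$ extends holomorphically to $0$ and $\infty$. For $z\in\mathbf H$ put $u=1+\epsilon e^{-2\pi iz}$ and
$$F_\pm(z)=z+\frac i{2\pi}\log\Big(1+\frac u{u-1}\big(b_\pm(u)-1\big)\Big).$$
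The term added to $1$ has modulus at most $(2/\epsilon)(8/A)=16/B$. Since $b_\pm(\infty)=e^{\mp2\pi i/A}$, we get $F_\pm\in\mathcal S(\pm1/A)$. By (2), $F_\pm\circ m=m\circ\tilde F_\pm$ on $\{y>2B-1\}$. Now apply Lemma 2.3.1(i). $\diamondsuit$

The maps $F_\pm$ are univalent and inverse to one another on $\{y>2\}$.

### 2.4 Choice of the parameters and the limit dynamics.

Let $\alpha$ be non-Brjuno. Define
$$\alpha_0=\mathrm{dist}(\alpha,\mathbf Z),\qquad A_n=1/\alpha_n=a_n+\varepsilon_n\alpha_{n+1},$$
with $a_n\in\mathbf Z$, $\varepsilon_n=\pm1$ and $0<\alpha_{n+1}<\frac12$. Put $\beta_n=\alpha_0\cdots\alpha_{n-1}\le2^{-n}$. By [17], $\sum\beta_n\log A_n=\infty$.

We choose a set $\mathcal F\subset\{n:A_n\ge2B\}$ of folded levels, and integers $n_j$ with $n_1\ge5$ and $n_{j+1}\ge n_j+5$, such that
$$\sum_{n\in\mathcal F}\beta_n\log A_n=\infty,\qquad\prod_{k\in\mathcal F,\ k<n_j}A_k\le\beta_{n_j}^{-1/j}.\tag5$$
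To do so, alternate two operations. First leave levels flat until the second condition holds for the next $n_j$. Then fold all levels with $A_n\ge2B$ until the sum has increased by $1$. This is possible because the levels with $A_n<2B$ contribute a convergent series.

Let $m_n$ and $W_n$ be the model and the domain for $A=A_n$. Define heights by $y_0=3B$ and $m_n(iy_{n+1})=iy_n$. By (4), $y_{n+1}\ge\frac32y_n$.

Fix $N$, and put $F^N_{N,\pm}(w)=w\pm\alpha_N$ and $h^N_N(\zeta)=\zeta+iy_N$. For $n=N-1,\dots,0$, apply section 2.3 to
$$G=F^N_{n+1,\varepsilon_n}+a_n\in\mathcal S(A_n).$$
This gives $F^N_{n,\pm}$ and $\chi^N_n=m_n\circ L_n^N$. Define
$$h^N_n(\zeta)=\chi^N_n\big(h^N_{n+1}(A_n\zeta)\big),\qquad\zeta\in\overline{\mathbf H},\quad|\mathrm{Re}\,\zeta|\le9.$$
By downward induction, using (3), (4) and Lemma 2.3.2, this is well defined and extends to $\overline{\mathbf H}$ with
$$h^N_n(\zeta+1)=h^N_n(\zeta)+1,\qquad h^N_n(\zeta\pm\alpha_n)=F^N_{n,\pm}(h^N_n(\zeta)),$$
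$$|\mathrm{Re}\,h^N_n(\zeta)-\mathrm{Re}\,\zeta|\le1,\qquad\mathrm{Im}\,h^N_n\ge y_n-1.$$
A *ray* is the image under $h_n^N$ of a vertical half-line.

Pass to a subsequence of $N$ along which, for every $n$, the maps converge locally uniformly to limits $F_{n,\pm}$, $L_n$, $\chi_n$. We also require the sets $\{(\mathrm{Re}\,\zeta,h^N_n(\zeta)):\zeta\in\overline{\mathbf H}\}$ to converge, locally in the Hausdorff sense, to a closed subset of $\mathbf R\times\mathbf C$. Let $\Gamma_n(\theta)$ be its fibre over $\theta$, which may be empty. We call it a *hair*.

By (3), $\mathrm{Im}\,\chi_n^N(w)\to\infty$ as $\mathrm{Im}\,w\to\infty$, uniformly in $N$. So the relations above pass to the limit:
$$\Gamma_n(\theta)\subset\{|x-\theta|\le1,\ y\ge y_n-1\},\tag6$$
$$\Gamma_n(\theta+1)=\Gamma_n(\theta)+1,\qquad\Gamma_n(\theta\pm\alpha_n)=F_{n,\pm}(\Gamma_n(\theta)),\tag7$$
$$\Gamma_n(\alpha_n\theta)=\chi_n(\Gamma_{n+1}(\theta))\qquad(|\theta|\le8A_n).\tag8$$

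Let $E(z)=e^{2\pi iz}$. One of $F_{0,\pm}$ projects under $E$ to a map $f$ with rotation number $\alpha$, and the other projects to $f^{-1}$. Both are univalent on $\{|z|<e^{-4\pi}\}$. Inside this disc they preserve the compact set
$$K=\{0\}\cup E(\mathcal H),\qquad\mathcal H=\bigcup_\theta\Gamma_0(\theta).$$

## 3. Proof of the main theorem.

### 3.1 The straight comb.

For each finite admissible sequence $\mathbf r$, the intervals $I(\mathbf r,r')$, with $r'$ admissible, cover a dense open subset of $I(\mathbf r)$. The intervals $I(r_0)$ cover a dense open subset of $\mathbf R$. There are only countably many sequences. By Baire's theorem there is a dense $G_\delta$ set $\mathcal G$ of irrationals, each of which lies in all the intervals $I(r_0,\dots,r_n)$ of some infinite admissible sequence.

Fix $\alpha\in\mathcal G$ and such a sequence. Then $r_n\to\alpha$, and
$$\Lambda=\Big\{r_0+\sum_ne_n(r_{n+1}-r_n):\ e_n\in\{0,1\}\Big\}$$
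is a Cantor set containing $\alpha$. For $t\in\Lambda$ let $t_n\in\Lambda_n$ be its partial sums. By (1), $f_{n,\pm t_n}$ converges uniformly on $\overline{\mathbf D}_4$ to a map $f_{\pm t}$ within $\frac1{16}$ of a rotation. These limits are univalent on $\mathbf D_3$ and have multiplier $e^{\pm2\pi it}$. They commute, and $f_{-t}=f_t^{-1}$, because this holds at each stage.

The set $K=\bigcap\overline\Delta_n$ is a full continuum of zero area containing $0$. Since $f_{n,\pm t_n}$ preserves $\overline\Delta_n$, we have $f_t(K)=K$. Moreover $K$ contains $S_x$ for every $x$ in the Cantor set $\overline{\bigcup\mathcal C_n}$. As $K$ has empty interior, $f_t$ is non-linearisable for irrational $t$. Conjugating by a homothety, we arrange that $\max_K|z|=1$. This proves (A). $\diamondsuit$

### 3.2 The smooth hedgehog.

Given $\theta_0$, let $k_n$ be an integer nearest to $\theta_n$, and put $\theta_{n+1}=A_n(\theta_n-k_n)$. By (7) and (8), each $z=z_0\in\Gamma_0(\theta_0)$ has unique lifts $z_n\in\Gamma_n(\theta_n)$ with
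$$z_n=\chi_n(z_{n+1})+k_n.$$
Write $X_n$ for the composition taking $z_n$ to $z_0$. By contraction, it is defined and univalent on $D(z_n,1)$. We use the same notation for points on a ray of the finite construction, with $n\le N$, and omit the superscript $N$. We may also start at any level instead of $0$.

For two points $z,p$ on one hair or one ray, put
$$\delta_n=|z_n-p_n|,\qquad d_n=\mathrm{Im}(z_n-p_n).$$
Then $\delta_{n+1}\ge\frac32\delta_n$ and $|d_n|\ge\delta_n-2$. Let
$$v=L_n(z_{n+1}),\qquad v'=L_n(p_{n+1}),\qquad v''=\mathrm{Re}\,v+i\,\mathrm{Im}\,v'.$$
Since $|v'-v''|\le2.02$, (4) gives
$$\big|d_n-\mathrm{Im}\big(m_n(v)-m_n(v'')\big)\big|\le1.04.\tag9$$
Along vertical lines $\mathrm{Im}\,m_n$ increases with slope at most $0.51$. Therefore
$$d_{n+1}\ge-3\ \Longrightarrow\ d_n\ge-3.\tag{10}$$

**Proposition 3.2.1.** *The hairs $\Gamma_n(\theta)$, $\theta\in\mathbf R$, are pairwise disjoint. If $\Gamma_n(\theta)$ is non-empty, then $\Gamma_n(\theta)\cup\{\infty\}$ is an arc with one endpoint at $\infty$.*

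**Proof:** If $\Gamma_n(\theta)$ meets $\Gamma_n(\theta')$, then $|\theta-\theta'|\le2$ by (6). Translate so that $|\theta|\le1$. By (8) and the injectivity of $\chi_n$, the hairs $\Gamma_{n+1}(A_n\theta)$ and $\Gamma_{n+1}(A_n\theta')$ meet. Iterating gives $2^k|\theta-\theta'|\le2$ for all $k$, so $\theta=\theta'$.

For the second assertion we use the "head-start" ordering of [15]. Take $n=0$, and write $p\preceq z$ if $d_k\ge-3$ for all $k$. For $p\ne z$ we have $|d_k|\to\infty$. By (10), exactly one of $p\preceq z$ and $z\preceq p$ holds, and the first holds exactly when $d_k\to+\infty$. Thus $\preceq$ is a closed total order. It remains closed when $\infty$ is added as greatest element.

Each $p\in\Gamma_0(\theta)$ is a limit of initial points of rays whose angles tend to $\theta$. A Hausdorff limit of these rays is a continuum joining $p$ to $\infty$ in $\Gamma_0(\theta)\cup\{\infty\}$. So this set is a metrisable continuum with a closed total order, and hence an arc. $\diamondsuit$

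The next result is analogous to Viana's theorem [16] on the hairs of exponential maps.

**Proposition 3.2.2.** *There is an absolute constant $H$ with the following property. If $\Gamma_n(\theta)$ has finite endpoint $e$, then its part above height $\mathrm{Im}\,e+H$ is the graph $x=s(y)$ of a $C^\infty$ function with $|s'|\le\frac1{10}$. Moreover every hair is a $C^\infty$ curve away from its endpoint.*

**Proof:** We prove the first assertion for rays, with absolute bounds on each derivative of $s$. This suffices. Indeed, rays with initial points tending to $e$ converge along a subsequence to a subcontinuum of the arc containing both its ends, that is, to the whole arc. For any $z\ne e$ on a hair, $\mathrm{Im}(z_k-e_k)\to+\infty$. So near $z$ the hair is the image of a smooth graph under some $X_k$, which gives the second assertion.

Relabel the levels so that $n=0$. Let $\gamma$ be a ray with initial point $p$, parametrised by arc length. Let $z\in\gamma$ satisfy $d_0\ge H$, with $H$ large. At level $N$ the ray is vertical, so $d_N\geq0$. By (10), for $n\le N$,
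$$\delta_n\ge(3/2)^nH,\qquad d_n\ge\delta_n-2.$$
The unit tangent at $z$ is $ie^{i\Theta}$, where
$$\Theta=\sum_{n<N}\vartheta_n,\qquad\vartheta_n=\arg\chi_n'(z_{n+1})\in(-\pi,\pi).$$

*Step 1: $|\vartheta_n|\le Ce^{-\delta_n}$.* At a flat level, $\arg m_n'=0$. At a folded level let $u,u''$ correspond to $v,v''$ as in (2). They have the same argument, so $|u''-1|\ge|\sin\arg u|$. By (2) and (9),
$$|\sin\arg m_n'(v)|=\frac{|\sin\arg u|}{|u-1|}\le\frac{|u''-1|}{|u-1|}=e^{-2\pi\,\mathrm{Im}(m_n(v)-m_n(v''))}\le Ce^{-\delta_n}.$$
As $\mathrm{Re}\,m_n'>0$, this bounds $\arg m_n'(v)$.

Next let $y=\mathrm{Im}\,z_{n+1}$. Integrating (4) from $v''$ to $v$ and using (9) gives $\delta_n\le y/A_n+\log y+C$. So Lemma 2.3.1(ii) gives $|\arg L_n'(z_{n+1})|\le Ce^{-\delta_n}$, which completes the step.

In particular $|\Theta|\le\frac1{20}$ if $H$ is large. So once the ray reaches height $\mathrm{Im}\,p+H$, it continues upwards as a graph with $|s'|\le\frac1{10}$.

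*Step 2: the scale on which $\vartheta_n$ varies.* Suppose $|v-v'|\le1/(4\pi|m_n'(v)|)$. The last inequality in (4) would give $|m_n'|\le2|m_n'(v)|$ on $[v,v']$, and so $\delta_n\le1/(2\pi)$. This is false. Hence
$$1/|\chi_n'(z_{n+1})|\le C\min(\delta_{n+1},A_n).\tag{11}$$
Put $D_n=1/|X_n'(z_n)|\ge1$. Since $n\le C\log\delta_n$, (11) gives
$$D_n\le(C\delta_n)^n\le\exp(C\log^2\delta_n).\tag{12}$$

By (11), $W_n$ contains the disc with centre $z_{n+1}$ and radius $c/|\chi_n'(z_{n+1})|$. By Koebe's theorem, $\chi_n^{-1}$ is defined on a disc of absolute radius about $z_n-k_n$. Apply Koebe's theorem again, to $X_n$. We find that near $z$ the function $\vartheta_n$ is the restriction to $\gamma$ of a harmonic function bounded by $\pi$ on $D(z,c/D_n)$. Along $\gamma$, within arc length $c/D_n$ of $z$, the quantity $\delta_n$ changes by at most $1$.

*Step 3: higher derivatives.* Let $J$ be a compact parameter interval of length at least $1$ on which $d_0\ge H$. Put $M_k=\max_J|\Theta^{(k)}|$. Suppose that $M_0,\dots,M_{k-1}$ have absolute bounds, and allow constants to depend on $k$. By Step 2 and the chain rule,
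$$|\vartheta_n^{(k+1)}|\le CD_n^{k+1}(1+M_k)$$
on the part of $J$ within distance $c/D_n$ of $z$.

On an interval of length $\ell$, any smooth function $g$ satisfies
$$\|g^{(k)}\|_\infty\le C\big(\ell^{-k}\|g\|_\infty+\ell\|g^{(k+1)}\|_\infty\big).$$
Apply this to $\vartheta_n$ on a subinterval of $J$ containing $z$, with $\ell=\tau2^{-n}D_n^{-k-1}$ and $\tau$ small. We get
$$|\vartheta_n^{(k)}(z)|\le C\tau^{-k}2^{nk}D_n^{k(k+1)}e^{-\delta_n}+C\tau2^{-n}(1+M_k).$$
By (12) and the growth of $\delta_n$, the first terms have a sum at most $C\tau^{-k}$. Hence $M_k\le C\tau^{-k}+C\tau(1+M_k)$. Choosing $\tau$ small gives an absolute bound for $M_k$, and so for $s^{(k+1)}$. $\diamondsuit$

**Proposition 3.2.3.** *The set $K$ is a full continuum with empty interior.*

**Proof:** Let $b_n=\sup_\theta\inf\mathrm{Im}\,\Gamma_n(\theta)\in[0,\infty]$, with $\inf\emptyset=\infty$. Any hair of level $n+1$ has an integer translate with angle within $\frac12$ of $A_n/2$. At a folded level, $|1-e^{2\pi iv/A_n}|\ge1$ on the image of this translate under $L_n$. So (8) gives
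$$b_n\ge\alpha_nb_{n+1}+\frac{\mathbf 1_{\mathcal F}(n)}{2\pi}\log A_n-C.$$
By (5), $b_0=\infty$.

For each $Y$, the set of $\theta$ such that $\Gamma_0(\theta)$ meets $\{y\le Y\}$ is closed. If it contained an interval, then (7) and the minimality of the rotation by $\alpha_0$ would give $b_0<\infty$. By Baire's theorem, the angles of empty hairs are therefore dense.

The angle is a locally bounded function on $\mathcal H$ with closed graph, so it is continuous. Thus every connected subset of $\mathcal H$ lies in one hair, and $K$ has empty interior. By Proposition 3.2.1, $K$ is connected.

For a closed interval $I$, put $K_I=\{0\}\cup\bigcup_{\theta\in I}E(\Gamma_0(\theta))$. Suppose that $K$ separates a point $a$ from $\infty$. Write $K=K_I$, where $I$ has length $1$ and its endpoints are angles of empty hairs. Cut $I$ at another such angle in its middle third. The two resulting compact sets meet only at $0$, so by Janiszewski's theorem one of them separates $a$ from $\infty$.

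Repeating this, we obtain nested compact sets, all separating $a$ from $\infty$. Their intersection also separates these points. But it is an arc or a point, which is a contradiction. $\diamondsuit$

It remains to find the comb. Let
$$\mathcal C=\Big\{\sum_j5e_j\beta_{n_j}:\ e_j\in\{0,1\}\Big\}.$$
For $\theta\in\mathcal C$ we now define the lifts using $k_{n_j}=5e_j$, and $k_n=0$ for other $n$. Then $0\le\theta_n\le5.2$, so (8) still applies. Downward induction using (4) gives
$$|h^N_n(\theta_n)-k_n-iy_n|\le6.$$
Hence $\Gamma_n(\theta_n)$ is non-empty and reaches every height at least $y_n+6$. By Proposition 3.2.2, above a fixed height all the hairs $\Gamma_0(\theta)$, $\theta\in\mathcal C$, are smooth graphs $x=s_\theta(y)$ with $|s_\theta'|\le\frac1{10}$. For a large constant $Y$, put
$$\Phi(\theta,t)=s_\theta(Y+t)+i(Y+t),\qquad(\theta,t)\in\mathcal C\times[1,2].$$

**Proposition 3.2.4.** *The map $\Phi$ is Hölder of every exponent less than $1$, and has a Lipschitz inverse.*

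**Proof:** Suppose that the digits of $\theta$ and $\theta'$ first differ at the index $j$, and put $n=n_j$. Then
$$4.8\le|\theta_n-\theta_n'|=|\theta-\theta'|/\beta_n\le5.2,$$
and the two hairs share the map $X_n$.

Let $z\in\Gamma_0(\theta)$. The lifts $z_{k+1}$ have real part at most $6.2$ in modulus. So at the points $L_k(z_{k+1})$ we have $\alpha_k\le|m_k'|\le1$ for folded levels, by (2), while $m_k'=\alpha_k$ for flat levels. Also $|L_k'(z_{k+1})-1|\le C/y_{k+1}$, which is summable. By (5),
$$c\beta_n\le|X_n'(z_n)|\le C\beta_n^{1-1/j}.$$

If $z'\in\Gamma_0(\theta')$, then $|z_n-z_n'|>2$ by (6). Koebe's theorem gives $|z-z'|\ge c\beta_n\ge c|\theta-\theta'|$. Hence $\Phi$ is injective and $\Phi^{-1}$ is Lipschitz.

In the other direction, $\Gamma_n(\theta_n')$ contains a point $z_n'$ whose height differs from that of $z_n$ by at most $7$. Thus $|z_n-z_n'|<11$. The map $X_n$ is univalent on $D(z_n,13)$, so Koebe's theorem gives $|z-z'|\le C\beta_n^{1-1/j}$. If $z=\Phi(\theta,t)$ and $Y$ is large, then $z'$ lies on the graph of $s_{\theta'}$. The bound on the slopes now gives
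$$|\Phi(\theta,t)-\Phi(\theta',t)|\le C|\theta-\theta'|^{1-1/j}.$$
Since $j\to\infty$ as $|\theta-\theta'|\to0$, and $\Phi$ is uniformly Lipschitz in $t$, the proposition follows. $\diamondsuit$

By (7) and Proposition 3.2.1, $E$ is injective on each hair, and hairs with distinct angles modulo $1$ have disjoint images. Since $\mathcal C\subset[0,1)$, the map $E$ is injective, and hence bi-Lipschitz, on the compact comb. So $\Psi=E\circ\Phi$ has the properties in (b).

The set $K$ is not a point and has empty interior, so $f$ is non-linearisable. Conjugating by a homothety so that $\max_K|z|=1$ completes the proof of (B). $\diamondsuit$

### 3.3 Rotation numbers without straight combs.

We perturb Siegel discs along rotation numbers with one large partial quotient, a device familiar from [1] and [6]. We use two known results.

**(F1)** (Siegel's theorem, by the Newton method of [7, §II.6].) *For $0<\delta<1$ there are $c_\delta,C_\delta>0$ with the following property. Suppose that $\mathrm{dist}(k\nu,\mathbf Z)\ge\gamma/k$ for all $k\ge1$. Suppose that $g-R_\nu=O(z^2)$ is bounded by $\epsilon\gamma$ on $\mathbf D$, with $\epsilon\le c_\delta$. Then the linearising coordinate of $g$ is defined on $\mathbf D_{1-\delta}$ and is $C_\delta\epsilon$-close to the identity.*

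The constants do not depend on $\gamma$, because a Newton step losing $\delta$ in radius replaces $\epsilon$ by $C\delta^{-3}\epsilon^2$.

**(F2)** (Graczyk–Świątek [10].) *A Siegel disc of bounded type which is compactly contained in the domain of holomorphy has a critical point on its boundary.*

It follows from (F2) that if $g$ is univalent on $U$ and has rotation number of bounded type, then every invariant continuum $K\subset U$ containing $0$ lies in the Siegel disc. Otherwise $K$ would meet, and hence contain, all the invariant curves of the disc, which would then be compactly contained in $U$.

For a segment $S$, let $\sigma$ be the reflection in its line, and $\sigma_0$ the reflection in the parallel line through $0$. For $f$ univalent on $U\ni0$, with $f(0)=0$ and $|f'(0)|=1$, put
$$\mathrm{def}(f,S)=|\sigma(0)|+\max_{|z|\le r_U}|f\sigma_0f\sigma_0(z)-z|,$$
where $r_U$ is small and depends only on $U$. This quantity is continuous in $(f,S)$. It vanishes exactly when $\sigma(0)=0$ and $\sigma f\sigma=f^{-1}$.

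Enumerate the polygonal Jordan domains with rational vertices which contain $0$. Let $\mathcal X_j$ be the set of quadruples $(f,U,K,S)$ such that:

- $U$ is one of the first $j$ domains, and $f$ is univalent on $U$ with an irrationally indifferent fixed point at $0$;
- $K\subset U$ is a full continuum with empty interior, with $0\in K=f(K)$ and $\mathrm{dist}(K,\partial U)\ge1/j$;
- $S\subset K$ is a segment of length at least $1/j$, and $\mathrm{def}(f,S)\ge1/j$.

If $f$ has rotation number $\alpha$ and $\nu$ is of bounded type, put $f_{[\nu]}=e^{2\pi i(\nu-\alpha)}f$. Let $\phi_{[\nu]}$ be the linearising coordinate on its Siegel disc, normalised by $\phi_{[\nu]}'(0)=1$.

**Lemma 3.3.1.** *Fix $j$, and a number $\nu=[a_0;a_1,\dots]$ of bounded type with convergents $p_n/q_n$. Put*
$$\nu_n=[a_0;a_1,\dots,a_n,\lceil e^{q_n}\rceil,1,1,\dots].$$
*For all large $n$ the following holds. Let $(f,U,K,S)\in\mathcal X_j$, where the continued fraction of the rotation number of $f$ agrees with that of $\nu_n$ up to index $n+1$. Then $S$ lies in the Siegel disc of $f_{[\nu]}$. Moreover, with $\rho=\max_S|\phi_{[\nu]}|$, the set $\{|\phi_{[\nu_n]}|\le(1-2^{-j})\rho\}$ is a compact subdisc of the Siegel disc of $f_{[\nu_n]}$ which does not contain $S$.*

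**Proof:** Suppose this fails for a sequence $(f_n,U,K_n,S_n)$, with rotation numbers $\alpha_n$. We pass to subsequences freely, and constants may depend on the sequence. We may assume that $f_n\to g$, $K_n\to K$ and $S_n\to S$. Then $g$ is univalent with rotation number $\nu$, $g(K)=K$, and $\mathrm{def}(g,S)\ge1/j$.

By (F2), $K$ lies in the Siegel disc of $g$. Let $\phi$ be its normalised linearising coordinate, and put $\rho=\max_S|\phi|$. By (F1), the linearising coordinates $\phi_n$ of $(f_n)_{[\nu]}$ converge to $\phi$ near $\{|\phi|\le r\}$, for some $r>\rho$. This proves the first assertion for large $n$.

Write $q=q_n$, $\lambda=e^{2\pi i\nu}$, $\eta=e^{-q}/q$ and $g_n=\phi_nf_n\phi_n^{-1}$. Since $|\alpha_n-\nu|\le q^{-2}$, we have on $\mathbf D_r$
$$g_n(\zeta)=\lambda\zeta(1+O(q^{-2})),\qquad g_n^k(\zeta)=\lambda^k\zeta(1+O(q^{-1}))\quad(k\le q).$$
Define $v_n$ by $g_n^q(\zeta)=\zeta(1+v_n(\zeta))$. Then
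$$v_n=O(q^{-1}),\qquad|v_n(0)|\asymp\eta,\qquad v_n\circ g_n=(1+O(q^{-2}))\,v_n.\tag{13}$$
The last relation follows from $g_n^q\circ g_n=g_n\circ g_n^q$ and $g_n'=\lambda+O(q^{-2})$.

By Jensen's formula, $v_n$ has $O(q)$ zeros in any smaller disc. These zeros form periodic orbits. If $k$ is the period of one of them, then $\mathrm{dist}(k\nu,\mathbf Z)=O(1/q)$, so $k\ge cq$. Thus boundedly many orbits meet $\mathbf D_\rho$. We may assume that each converges to a circle centred at $0$, possibly of radius zero.

*Case 1: one of these circles has radius less than $\rho$.* The function $|\phi|$ is not constant on $S$, since a closed analytic curve contains no straight segment. So we can choose an annulus in $\mathbf D_\rho$, surrounding this circle and avoiding the others, which contains the image of a compact segment $S'$ interior to $S$.

On this annulus the functions $q^{-1}\log|v_n|$ are negative and harmonic, with circular means at least $-2$. By Harnack's inequality we may assume that they converge. By (13) the limit is rotation invariant, so it has the form $\kappa\log|\zeta|+\mathrm{const}$. Here $\kappa>0$, because the annulus surrounds at least $cq$ zeros. Thus
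$$q^{-1}v_n'/v_n\to\kappa/\zeta.$$

The function $\arg\phi$ is not constant on $S'$. Otherwise $\phi^{-1}$ would map a whole diameter into the line of $S$, and Schwarz reflection would give $\mathrm{def}(g,S)=0$.

Now $f_n^q(z)-z=\zeta v_n(\zeta)\big((\phi^{-1})'(\zeta)+o(1)\big)$, where $\zeta=\phi_n(z)$. So along the part of $S_n$ corresponding to $S'$, the displacement $f_n^q(z)-z$ tends to $0$, while the oscillation of its argument tends to infinity. Consequently $f_n^q(S_n)$ contains an arc with both endpoints on $S_n$ which otherwise avoids the line of $S_n$. This produces a Jordan curve in $K_n$. That is impossible, since $K_n$ is full and has empty interior.

*Case 2: no circle has radius less than $\rho$.* All estimates are now uniform on compact subsets of $\mathbf D_\rho$. On these, $\ell_n=\log(v_n/v_n(0))$ is holomorphic for large $n$, with $\ell_n(0)=0$ and $\mathrm{Re}\,\ell_n\le2q$. The Borel–Carathéodory inequality gives $\ell_n'=O(q)$. By (13),
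$$\ell_n(\lambda\zeta)-\ell_n(\zeta)=O(1/q).$$
Since $\nu$ is of bounded type, comparing Taylor coefficients gives $\ell_n=O(1/q)$. Hence $v_n=O(\eta)$.

Put $\lambda_n=e^{2\pi ip_n/q}$ and $P_n=q^{-1}\sum_{k<q}\lambda_n^{-k}g_n^k$. Then $P_n\to\mathrm{id}$, and
$$P_n\circ g_n-\lambda_nP_n=\lambda_nq^{-1}(g_n^q-\mathrm{id})=O(\eta/q).$$
Both $|\alpha_n-\nu_n|$ and $|\nu_n-p_n/q|$ are $O(\eta/q)$. So in the coordinate $P_n\circ\phi_n$, the map $(f_n)_{[\nu_n]}$ is $R_{\nu_n}+O(\eta/q)$.

The largest partial quotient of $\nu_n$ is $\lceil e^q\rceil$. Hence (F1) applies with $\gamma\asymp e^{-q}=q\eta$ and $\epsilon=O(q^{-2})$. The normalised linearising coordinates of $(f_n)_{[\nu_n]}$ therefore converge to $\phi$, locally uniformly on $\{|\phi|<\rho\}$. So the second assertion holds for large $n$, contrary to our assumption. $\diamondsuit$

**Proof of (C):** Start with any $\nu^{(1)}$ of bounded type. Put $\nu^{(j+1)}=(\nu^{(j)})_{n_j}$, where $n_j>n_{j-1}+1$ is large enough for Lemma 3.3.1 with the data $j$ and $\nu^{(j)}$. The limit $\alpha$ satisfies $\log q_{n_j+1}\ge q_{n_j}$ for all $j$, so it is non-Brjuno. Such limits are dense in $\mathbf R$.

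Suppose that a hedgehog $K$ of a germ $f$ with rotation number $\alpha$ contains a segment $S$ violating the conclusion. Then $(f,U,K,S)\in\mathcal X_j$ for some $U$ and all large $j$. By the lemma, the positive numbers $\rho_j=\max_S|\phi_{[\nu^{(j)}]}|$ are defined for large $j$, and
$$\rho_{j+1}\ge(1-2^{-j})\rho_j.$$
So they are bounded away from $0$. The normalised univalent maps $\phi_{[\nu^{(j)}]}^{-1}$ are then defined on a fixed disc, and any limit of them linearises $f$. This is a contradiction.

Finally, two reflections conjugating $f$ to $f^{-1}$ compose to a rotation $z\mapsto\omega z$ commuting with $f$. Some coefficient of $z^k$ in $f$, with $k\ge2$, is non-zero, and this forces $\omega^{k-1}=1$. So there are finitely many lines. They cannot contain uncountably many disjoint segments. $\diamondsuit$

## 4. Remarks.

1. The proof of (A) works without change for radial segments. These are the vertical segments in the logarithmic coordinate used in [2].

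2. Unlike (A), part (B) produces a single map, and we make no claim about its centraliser. We also make no claim about smoothness at the endpoints of the arcs.

3. The rotation numbers admitting a straight comb form a residual set which omits some non-Brjuno numbers. We have not found their arithmetic characterisation. Nor have we decided whether $\Psi$ in (B) can always be made Lipschitz.

4. Our results do not settle whether the hedgehogs of quadratic polynomials consist of smooth arcs.
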